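\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\Amat}{\mathbb{A}_{\mathsf{matching}}}
\newcommand{\Aproc}{\mathbb{A}_{\mathsf{process}}}
\newcommand{\Tmat}{\mathcal{T}_{\mathsf{matching}}}
\newcommand{\Tproc}{\mathcal{T}_{\mathsf{process}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bbE}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}

\title{Boosting matching approximation with $1/\eps^2$ oracle calls:\\ a local framework and tight lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
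\maketitle

\begin{abstract}
We study how many calls to a constant-approximate matching oracle are needed to find a $(1+\eps)$-approximate maximum matching in a general graph.
\begin{itemize}
\item We give a deterministic framework that makes $O(\eps^{-2}\log(1/\eps))$ calls, and $O(\eps^{-2})$ calls if the oracle returns maximal matchings. All its other work takes place in connected subgraphs with $O(1/\eps)$ vertices. This improves the $O(\eps^{-7}\log(1/\eps))$ bound of Mitrovi\'c and Sheu and the $O(\eps^{-4})$ bound of Izumi, Kitamura, and Yamaguchi. The recent $O(\eps^{-2})$-pass streaming algorithms of Terao and of Chen instead optimize globally over a stored subgraph.
\item We prove that $\Omega(\eps^{-2})$ calls are necessary, already on bipartite graphs. The bound holds for randomized frameworks with any constant-approximate oracle, and for deterministic frameworks with a maximal matching oracle. The previous lower bound was $\Omega(\eps^{-1})$.
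\end{itemize}
\end{abstract}

\section{Introduction}
A matching of a graph $G=(V,E)$ is a set of pairwise disjoint edges, and $\mu(G)$ denotes the largest size of a matching. A matching is \emph{$c$-approximate} if it has at least $\mu(G)/c$ edges. In parallel, distributed, and streaming computation, a constant approximation is much easier to obtain than a $(1+\eps)$-approximation. A \emph{boosting framework} bridges the two. It calls a constant-approximation algorithm on a sequence of graphs derived from $G$ and combines the answers.

Mitrovi\'c and Sheu~\cite{MS25} gave a framework for general graphs with $O(\eps^{-7}\log(1/\eps))$ calls. It is \emph{local}: between calls, it only processes disjoint connected subgraphs of size $\poly(1/\eps)$. Locality is what makes it usable in CONGEST, and in MPC with sublinear memory per machine. For bipartite graphs, the auction algorithm of Assadi, Liu, and Tarjan~\cite{ALT21} needs only $O(\eps^{-2})$ maximal matchings. This leaves two questions. \emph{Can a local framework reach $\eps^{-2}$ in general graphs? Can any framework do better?} We show that the answers are yes and no.

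\subsection{Our results}
We use the two primitives of~\cite{MS25}. The oracle $\Amat$ returns a $c$-approximate matching of a given graph in time $\Tmat$, where $c>1$ is a constant. The procedure $\Aproc$ receives disjoint connected subgraphs of $G$ and lets the vertices within each one exchange information, in time $\Tproc$. We also count in $\Tproc$ one exchange of $O(1)$ words across every edge, which is needed to present a derived graph to $\Amat$.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$, there is a deterministic framework that computes a $(1+\eps)$-approximate maximum matching of a general graph in time
\[O\big((\Tmat+\Tproc)\cdot\eps^{-2}\log(2/\eps)\big).\]
If $\Amat$ returns maximal matchings, the time is $O((\Tmat+\Tproc)\cdot\eps^{-2})$. The framework applies $\Aproc$ to subgraphs with $O(1/\eps)$ vertices and uses $O(1/\eps)$ words per vertex.
\end{theorem}

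Table~\ref{tab} lists the consequences, which are derived in Appendix~\ref{sec:impl}.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|}
\hline
Reference & Complexity in $\eps$ & Setting\\ \hline
\cite{MS25} & $O(\eps^{-7}\log(1/\eps))$ & MPC\\
\textbf{this work} & $O(\eps^{-2}\log(1/\eps))$ & MPC\\ \hline
\cite{MS25} & $O(\eps^{-10}\log(1/\eps))$ & CONGEST\\
\cite{IKY25} & $O(\eps^{-4})$ & CONGEST\\
\textbf{this work} & $O(\eps^{-3})$ & CONGEST, randomized\\ \hline
\cite{Ter26,Che26} & $O(\eps^{-2})$ passes, $O(n/\eps^2)$ words & semi-streaming\\
\textbf{this work} & $O(\eps^{-2})$ passes, $O(n)$ words & semi-streaming\\ \hline
\end{tabular}
\caption{Bounds for general graphs. Round complexities omit factors that depend on $n$.}\label{tab}
\end{table}

Our lower bounds concern \emph{black-box} frameworks (Definition~\ref{def:bb}). Such a framework learns $G$ through the oracle and by inspecting the components formed by the edges it has found. Its queries may filter edges arbitrarily, copy vertices, and contract vertex sets, and its computation is unrestricted. A query is \emph{connected} if it contracts only sets that lie within those components.

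\begin{theorem}\label{thm:lb-max}
A deterministic black-box framework that makes connected queries to a maximal matching oracle needs at least $\eps^{-2}/256$ calls to compute a $(1+\eps)$-approximate matching, even in bipartite graphs.
\end{theorem}

\begin{theorem}\label{thm:lb-apx}
Fix $c>1$. A randomized black-box framework with a $c$-approximate oracle needs $\Omega(\eps^{-2})$ calls to compute a $(1+\eps)$-approximate matching with probability at least $1/2$, even in bipartite graphs.
\end{theorem}

The framework of Theorem~\ref{thm:main} is black-box and its queries are connected. Thus the deterministic complexity of boosting a maximal matching oracle is $\Theta(\eps^{-2})$, for bipartite and general graphs alike. Two gaps remain. For an oracle that is only approximate, our local framework exceeds the lower bound by a factor $\log(1/\eps)$. For a maximal matching oracle, we do not have a lower bound against randomized frameworks.

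\subsection{Related work}
\paragraph{Frameworks for general graphs.}
McGregor's framework~\cite{McG05} makes exponentially many calls in $1/\eps$. Fischer, Mitrovi\'c, and Uitto~\cite{FMU22} obtained the first polynomial bound, which was lowered in~\cite{MMSS25,MS25}. Izumi, Kitamura, and Yamaguchi~\cite{IKY25} reached $O(\eps^{-4})$ maximal matching computations, in both CONGEST and streaming.

\paragraph{Global methods.}
Terao~\cite{Ter26} and Chen~\cite{Che26} recently gave $O(\eps^{-2})$-pass semi-streaming algorithms for general graphs. Each pass computes a constant-approximate \emph{weighted} matching. Between passes, Terao solves a convex program over all stored edges. Chen computes a cut partition and a near-optimal weighted matching of a sparse subgraph. These steps are not of the kind that $\Aproc$ performs. Terao also announces an MPC version, with details deferred. If the number of passes may depend on $n$, then $O(\eps^{-1}\log n)$ passes suffice~\cite{Ass25}.

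\paragraph{Lower bounds.}
Khalil and Konrad~\cite{KK20} proved that a deterministic algorithm needs $\Omega(1/\eps)$ maximal matchings of induced subgraphs. Konrad, Naidu, Walton, and Wang~\cite{KNWW26} showed that the particular algorithm of~\cite{ALT21} can take $\Omega(\eps^{-2})$ iterations. They asked whether any algorithm based solely on maximal matchings does better. Theorem~\ref{thm:lb-max} gives a negative answer for deterministic black-box algorithms.

\subsection{Paper organization}
Section~\ref{sec:overview} explains the main ideas and Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:framework} proves Theorem~\ref{thm:main}, and Section~\ref{sec:lb} proves the lower bounds. Appendix~\ref{sec:impl} treats the individual models.

\section{Overview of our approach}\label{sec:overview}
\paragraph{Starting point.}
In the auction of~\cite{ALT21}, a free bidder takes a cheapest adjacent item, raises its price by one, and evicts the previous owner. Prices only grow and are bounded by $O(1/\eps)$. As long as $\eps\mu(G)$ bidders make progress in every round, there are $O(\eps^{-2})$ rounds. In a general graph, a vertex can be a bidder at one time and an item at another, and the obvious potential is no longer monotone.

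\paragraph{Our framework.}
We give every vertex two nondecreasing numbers: a \emph{price} for its role as an item and a \emph{label} for its role as a bidder. Using each vertex in both roles is reminiscent of algorithms for even factors~\cite{Pap07}. To detect odd cycles, each free vertex keeps a small alternating tree. Putting large trees on hold and letting trees overtake each other are ideas of~\cite{FMU22,MMSS25}. Blossoms persist and are expanded as in Edmonds' weighted algorithm~\cite{Edm65}.

Three features give the bound $\eps^{-2}$. First, overtaking moves the free vertex, so we can choose where to attach the overtaken part. This keeps all trees of size $O(1/\eps)$. Second, an augmentation neither deletes vertices nor resets prices, so a single phase halves the error. Third, the labels on a new blossom may be unequal. We raise them from the bottom up, and factor-criticality ensures that each step improves a dual bound.

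\paragraph{Our lower bounds.}
The adversary assigns a height to every vertex and reveals only edges that climb by at least one. A hidden, almost perfect matching joins vertices of equal height. Each call forces the adversary to add to the heights an independent term of constant variance. After $T$ calls, some unit interval still contains an $\Omega(1/\sqrt T)$ fraction of the heights. This yields a vertex cover of the revealed edges that is smaller than the hidden matching by that fraction. Exposing one new coordinate per call resembles Nemirovski's lower bound for parallel convex optimization~\cite{Nem94}.

\section{Preliminaries}\label{sec:prelim}
We write $\mu=\mu(G)$, and $M$ denotes the current matching. A vertex is \emph{free} if $M$ does not cover it. A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. Such a graph is connected and has an odd number of vertices. Single vertices and odd cycles are examples. We use two standard facts~\cite{LP86}.
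\begin{enumerate}
\item[(F1)] Replace a vertex of a factor-critical graph by a factor-critical graph, attaching each incident edge to any of the new vertices. The result is factor-critical.
\item[(F2)] If a matching of a factor-critical graph misses only the vertex $b$, then every vertex is joined to $b$ by an alternating path of even length.
\end{enumerate}
We also need the following consequence of Azuma's inequality.
\begin{lemma}[see \cite{McD89}]\label{lem:conc}
Let $f$ be a function of a uniformly random permutation of at most $n$ elements, and suppose that a transposition changes $f$ by at most $C$. Then $\Pr[|f-\bbE f|\ge s]\le 2e^{-s^2/(2C^2n)}$.
\end{lemma}

\section{The boosting framework}\label{sec:framework}
The algorithm starts with $M=\emptyset$ and runs one \emph{phase} for each $\delta=1,\frac12,\frac14,\dots$. A phase receives a matching with $|M|\ge(1-\delta)\mu$ and returns one with $|M|\ge(1-\delta/2)\mu$. Its parameters are
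\[
k=\frac8\delta+1,\qquad L=\Big\lceil\frac{1800c}{\delta}\Big\rceil,\qquad R=\Big\lceil\frac{2100cL}{\delta}\Big\rceil,\qquad q=\Big\lceil c\ln\frac{48kR}{\delta}\Big\rceil .
\]
If $\Amat$ returns maximal matchings, we take $c=2$ and $q=1$.

\subsection{Basic notation for the algorithm}
The algorithm keeps a set of \emph{stored} edges. It consists of $M$ and the edges required by the following definitions.

\begin{definition}[Atoms]
The vertex set is partitioned into \emph{atoms}. The stored edges inside an atom form a factor-critical graph, and $M$ matches all but one vertex of the atom internally. Every atom $Y$ has a \emph{label} $\ell(Y)$ and a \emph{price} $p(Y)$ in $\{0,\dots,L\}$. Its vertices inherit these values. An atom is \emph{nontrivial} if it has more than one vertex.
\end{definition}

\begin{definition}[Blocks]
A \emph{block} $X$ is a union of atoms whose stored edges form a factor-critical graph when every atom is contracted. The matching $M$ matches all but one vertex of $X$ internally. The \emph{level} $\lambda(X)$ is the smallest label in $X$.
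\end{definition}

Let $x$ be any vertex of a block or an atom. We can change $M$ inside that set so that $x$ becomes the vertex without an internal mate, while every atom still has exactly one such vertex. We do this silently whenever we match an edge at $x$.

\begin{definition}[Structures and pairs]
A \emph{structure} is a rooted tree of disjoint vertex sets joined by stored edges. The nodes at even depth are blocks, and the nodes at odd depth are atoms, called \emph{inner}. Each inner atom has exactly one child and is joined to it by an edge of $M$. The root contains a free vertex.

Structures are disjoint, and every free vertex lies in one. The atoms outside all structures are matched to each other by $M$ and form \emph{pairs}.
\end{definition}

The size of a structure is its number of vertices. A structure is \emph{on hold} if its size is at least $k$. A structure and its root are \emph{active} if the structure is not on hold and the root has level less than $L$.

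\begin{definition}[Feasible edges and the demand graph]
An edge $uv$ is \emph{feasible} if it lies inside an atom, or if $\ell(u)\le p(v)$ and $\ell(v)\le p(u)$. A \emph{demand edge} of an active root $X$ is a feasible edge $xy$ with $x\in X$, $y\notin X$, and $p(y)=\lambda(X)$. The \emph{demand graph} $H$ is bipartite, with the active roots on one side and all atoms on the other. Each such edge $xy$ joins $X$ to the atom of $y$.
\end{definition}

We measure progress by
\[
D=\sum_{\text{atoms }Y}\big(\ell(Y)-p(Y)\big)\qquad\text{and}\qquad \Lambda=\sum_{\text{roots }X}\lambda(X).
\]

\subsection{A phase}
Initially every vertex is an atom with label and price $0$, and every free vertex is a structure. The phase then runs $R$ \emph{rounds}, each consisting of the following steps. The operations are defined in Section~\ref{sec:ops}.
\begin{enumerate}
\item Compute a matching $N$ of $H$. First, every active root that has a stored demand edge adds one to $N$. These edges lead to children of the roots, so they are disjoint. Then, $q$ times, call $\Amat$ on the nodes of $H$ not covered by $N$ and add the answer to $N$. An edge $(X,Y)$ of $N$ is a \emph{bid} of $X$ on the \emph{target} $Y$.
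\item Increase the price of every target by one.
\item Apply \textsc{Contract} to every bid whose target lies in a block of the bidder's own structure.
\item Form the \emph{collision graph} on the structures from the remaining bids. Two structures are adjacent if one bids on an atom in a block of the other, or if they bid on the two atoms of a pair. Call $\Amat$ on this graph and apply \textsc{Augment} to every returned edge. Discard all bids that define the collision graph. Also discard all bids made by, or on an atom of, a structure that took part in an augmentation.
\item Apply \textsc{Overtake} to all remaining bids simultaneously.
\item Apply \textsc{Raise} to every root that was active in Step~1, made no bid, and did not take part in an augmentation.
\item Apply \textsc{Split} to every nontrivial atom $Y$ with $p(Y)=\ell(Y)$.
\end{enumerate}

\subsection{Basic operations on structures}\label{sec:ops}
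\paragraph{Procedure \textsc{Contract}.}
The edge of the bid closes an odd cycle with the tree path from the root to the block containing the target. The nodes of this cycle are merged into a new root, which is a block by (F1). Its atoms, labels, and prices do not change.

\paragraph{Procedure \textsc{Augment}.}
An edge of the collision graph gives an augmenting path between two roots. It consists either of a bid and a tree path, or of two bids and the matched edge of a pair. We augment $M$ along it. The two structures and their blocks cease to exist, and we say that their vertices are \emph{released}. Their atoms keep their labels and prices and are now matched in pairs.

\paragraph{Procedure \textsc{Overtake}.}
Every remaining target is an inner atom, or belongs to a pair whose other atom is not a target. Delete all targets. Each structure falls into a \emph{root piece} and, for each of its targets $Y$, a \emph{lower piece} $P_Y$ rooted at the former child of $Y$. If $Y$ belongs to a pair, then $P_Y$ is the other atom, regarded as a block. Call $P_Y$ \emph{heavy} if it has more than $2k$ vertices. For every bid $(X,Y)$ we do the following.
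\begin{itemize}
\item Replace the edge of $M$ between $Y$ and $P_Y$ by the edge of the bid. The root of $P_Y$ now contains a free vertex.
\item Make $X$, together with its root piece, the child of $Y$.
\item If $P_Y$ is not heavy, make $Y$ a child of the root of $P_Y$, using the formerly matched edge. Otherwise leave $Y$ attached to its former parent.
\end{itemize}
A bidder's structure has fewer than $k$ vertices and so has no heavy piece. Hence no target is attached below a bidder's root piece, and the result is again a family of structures. The size of $M$ is unchanged. Among the roots, each bidder is replaced by the former mate of its target.

\paragraph{Procedure \textsc{Raise}.}
Let $X$ be the root and $\lambda=\lambda(X)$.
\begin{itemize}
\item[] \textbf{Case 1.} $X$ is a single atom. Increase its label by one.
\item[] \textbf{Case 2.} $X$ has several atoms, all of price $\lambda$. Fuse them into one atom with price $\lambda$ and label $\lambda+1$.
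\item[] \textbf{Case 3.} Otherwise, change every label and every price in $X$ that equals $\lambda$ to $\lambda+1$.
\end{itemize}

\paragraph{Procedure \textsc{Split}.}
Every vertex of $Y$ becomes an atom with the label and price of $Y$. If $Y$ was in a block, that block remains a block by (F1). If $Y$ was in a pair, the new atoms form pairs along $M$. If $Y$ was inner, (F2) gives an even alternating path in $Y$ from the endpoint of the parent edge to the endpoint of the child edge. This path replaces $Y$ in the tree, and its vertices are alternately inner atoms and blocks. The other vertices of $Y$ form pairs.

\subsection{Properties of a round}
Labels and prices never decrease. They stay at most $L$, because bidders and raised roots have level less than $L$.

\begin{invariant}\label{inv}
At the beginning of every round:
\begin{enumerate}
\item[(I1)] every stored edge is feasible;
\item[(I2)] every nontrivial atom has $p<\ell$;
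\item[(I3)] atoms and blocks have fewer than $k$ vertices, and structures have at most $4k$.
\end{enumerate}
\end{invariant}
The invariant holds initially. In the next three lemmas we assume that it holds at the beginning of the round.

\begin{lemma}\label{lem:raise}
\textsc{Raise} increases $\lambda(X)$ by one and $D$ by at least one. Feasible edges inside $X$ remain feasible.
\end{lemma}
\begin{proof}
Case~1 is immediate. Otherwise let $F$ be the factor-critical graph on the atoms of $X$. Its edges are feasible and it has no isolated node, so every atom of $X$ has price at least $\lambda$. Let $P$ be the set of atoms with price $\lambda$, and $Z$ the set of atoms with label $\lambda$. By feasibility, every neighbor of an atom of $P$ lies in $Z$.

In Case~2, it follows that all labels equal $\lambda$. The contribution of $X$ to $D$ therefore changes from $0$ to $1$, and all edges of $X$ end up inside one atom.

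In Case~3, $D$ increases by $|Z|-|P|$. If $P=\emptyset$, this is positive. Otherwise, since $F$ is connected and $P$ is not all of $F$, some atom $Y\notin P$ has a neighbor in $P$, and so $Y\in Z$. A perfect matching of $F-Y$ maps $P$ injectively into $Z\setminus\{Y\}$. Thus $|Z|\ge|P|+1$. Afterwards all prices in $X$ are at least $\lambda+1$, so the raised labels violate no edge inside $X$.
\end{proof}

\begin{lemma}\label{lem:infeasible}
If a feasible edge becomes infeasible during a round, then it is a demand edge, and $N$ covers neither of its two nodes in $H$.
\end{lemma}
\begin{proof}
Increasing a price cannot violate feasibility, and neither can splitting an atom with $p=\ell$. By Lemma~\ref{lem:raise}, the edge is $xy$, where $x$ lies in a raised root $X$ and $y\notin X$. Moreover, $\ell(x)$ was raised from $\lambda(X)$, and $p(y)=\lambda(X)$ throughout the round. So $xy$ is a demand edge, $X$ made no bid, and the atom of $y$ was not a target.
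\end{proof}

\begin{lemma}
Invariant~\ref{inv} holds at the end of the round.
\end{lemma}
\begin{proof}
(I1) A raised root had no stored demand edge, since otherwise it would have made a bid. By Lemma~\ref{lem:infeasible}, the previously stored edges stay feasible. A newly stored edge is the edge of an executed bid. It was feasible in Step~1, and neither of its endpoints is in a raised root.

(I2) After Step~2, nontrivial atoms have $p\le\ell$. \textsc{Raise} preserves this, and Step~7 removes the cases of equality.

(I3) Atoms and blocks grow only inside active structures. Structures grow only in \textsc{Overtake}. There, every new structure is built on a piece $P$ that is either a lower piece or the root piece of a non-bidder. An old structure has at most one heavy piece.

Suppose that $P$ receives a target whose lower piece is heavy. Then $P$ and the at most two targets attached to it lie in one old structure, outside its heavy piece. Together they have fewer than $2k$ vertices. The at most two bidders bring fewer than $2k$ further vertices.

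Otherwise $P$ either receives nothing, or has at most $2k$ vertices and receives one target and one bidder's root piece. In all cases the size is at most $4k$.
\end{proof}

\subsection{Correctness of a phase}
Fix a maximum matching $M^*$, and let $\alpha$ be the number of augmentations in the phase. Since $\alpha\le\delta\mu$,
\begin{equation}\label{eq:alpha}
4k\alpha\le36\mu\qquad\text{and}\qquad(4k+1)\alpha\le37\mu .
\end{equation}
In particular, there are at most $8k\alpha\le72\mu$ releases of vertices. We use the following observation repeatedly: \emph{a vertex that is in a block stays in a block until it is released.}

\paragraph{Infeasible edges.}
We first bound the damage caused by an oracle that is not maximal. The geometric decay used here is from~\cite{MS25}.

\begin{lemma}\label{lem:contaminated}
At any time, at most $\delta\mu/8$ edges of $M^*$ are infeasible.
\end{lemma}
\begin{proof}
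All edges are feasible initially. With a maximal matching oracle they remain so, by Lemma~\ref{lem:infeasible}.

In general, a matching of $H$ gives arcs of $G$ with distinct tails and distinct heads. These form disjoint directed paths and cycles, so $\mu(H)\le3\mu$. Deleting the nodes of a $c$-approximate matching multiplies the maximum matching size by at most $1-1/c$. After $q$ calls, the uncovered part of $H$ therefore has no matching larger than $\delta\mu/(16kR)$. It thus has a vertex cover with at most $\delta\mu/(8kR)$ nodes. These nodes contain at most $\delta\mu/(8R)$ vertices of $G$. By Lemma~\ref{lem:infeasible}, every edge of $M^*$ that becomes infeasible in this round contains one of these vertices. Summing over the $R$ rounds gives the claim.
\end{proof}

\paragraph{Counting bids.}
Call a bid on $Y$ \emph{repeated} if it is executed by \textsc{Overtake}, and $Y$ has been an inner atom ever since an earlier bid on $Y$ was executed by \textsc{Overtake}. All other bids are \emph{costly}. Let $B$ be the number of costly bids in the phase.

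\begin{lemma}\label{lem:bids}
We have $B\le444c\mu$, and the total number of bids is at most $LB$.
\end{lemma}
\begin{proof}
Cut the history of each vertex into \emph{lives} at the moments when it is released. An initially free vertex spends its first life in blocks. There are at most $2\mu+72\mu=74\mu$ other lives.

Every \textsc{Contract} moves a vertex from an inner atom into a block, which happens at most once per life. So there are at most $74\mu$ such bids.

Atoms are fused only inside blocks. Hence, within one life and before it enters a block, a vertex belongs to at most two atoms: its initial atom and a singleton. An overtaken atom stays inner until it is split, enters a block, or is released. So each life is involved in at most two costly bids executed by \textsc{Overtake}, giving at most $148\mu$ such bids.

The other costly bids are those discarded in Step~4. Consider a round with $\alpha'$ augmentations. A structure makes at most one bid and receives at most $4k$. The collision graph, counted with parallel edges, thus has maximum degree at most $4k+1$. Its maximum matching has size at most $c\alpha'$, so it has at most $2c(4k+1)\alpha'$ edges, each defined by at most two bids. At most $2(4k+1)\alpha'$ further bids involve a structure that takes part in an augmentation. By \eqref{eq:alpha}, the total over all rounds is at most $(4c+2)\cdot37\mu\le222c\mu$.

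Adding the three bounds gives $B\le444c\mu$. Finally, every bid increases the price of its target. So a costly overtaking of $Y$ is followed by at most $L-1$ repeated bids on $Y$.
\end{proof}

\paragraph{The dual bound.}
The next two lemmas bound $D$ from below and from above.

\begin{lemma}\label{lem:lower}
At the beginning of every round, $D\ge\Lambda-B$.
\end{lemma}
\begin{proof}
Initially $D=\Lambda=0$. \textsc{Raise} does not decrease $D-\Lambda$, by Lemma~\ref{lem:raise}. \textsc{Split} changes neither quantity. \textsc{Contract} and \textsc{Augment} leave $D$ unchanged and do not increase $\Lambda$. Every bid decreases $D$ by one in Step~2.

It remains to consider the effect of \textsc{Overtake} on $\Lambda$. A bid $(X,Y)$ replaces the root $X$ by the former mate $X'$ of $Y$. Let $p$ be the price of $Y$ at the beginning of the round, so that $\lambda(X)=p$. The matched edge between $X'$ and $Y$ was feasible, so $\lambda(X')\le p$ and $\Lambda$ does not increase.

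If the bid is repeated, then $X'$ is the block that last overtook $Y$. That bid set the price of $Y$ to $\lambda(X')+1$. Since then $X'$ has been the child of $Y$, and its level has not changed. Hence $\lambda(X')\le p-1$, and $\Lambda$ decreases by at least one. So only costly bids decrease $D-\Lambda$, each by at most one.
\end{proof}

\begin{lemma}\label{lem:upper}
At the beginning of every round, every matching $M^\circ$ of feasible edges satisfies $D\le\sum_{v\notin V(M^\circ)}\ell(v)$.
\end{lemma}
\begin{proof}
Let $d(v)=\ell(v)-p(v)$, and let $U$ be the set of vertices that $M^\circ$ does not match inside their own atom. Every atom has odd size and so meets $U$. A trivial atom meets $U$ exactly once, and $d>0$ on nontrivial atoms. Therefore $D\le\sum_{v\in U}d(v)$. An edge $uv\in M^\circ$ between different atoms has $d(u)+d(v)\le0$ by feasibility. The remaining vertices of $U$ are those outside $V(M^\circ)$, and $d(v)\le\ell(v)$.
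\end{proof}

\begin{lemma}\label{lem:phase}
At the end of the phase, $|M|\ge(1-\delta/2)\mu$.
\end{lemma}
\begin{proof}
Call a structure \emph{irrelevant} if its root is a single vertex outside $V(M^*)$, and \emph{relevant} otherwise. In each round, every relevant active root makes a bid, is raised, or takes part in an augmentation.

Raising such a root increases the label of a vertex that is in $V(M^*)$ or in a block with at least three vertices. A vertex stays in such a block until it is released. At the end of the phase, these blocks contain at most $3|M|\le3\mu$ vertices. So at most $2\mu+3\mu+72\mu=77\mu$ vertices are concerned, and there are at most $77L\mu$ such raises.

By Lemma~\ref{lem:bids}, the number of relevant active structures, summed over all rounds, is at most $LB+77L\mu+2\alpha\le523cL\mu$. By the choice of $R$, some round begins with at most $\delta\mu/4$ of them. Consider that moment.

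A structure on hold contains at least $(k-1)/2=4/\delta$ edges of $M$, so at most $\delta\mu/4$ structures are on hold. There are $|V|-2|M|$ structures in total. Let $i$ be the number of irrelevant ones. Then at least $|V|-2|M|-i-\delta\mu/2$ relevant roots have level $L$.

Let $M^\circ$ consist of the feasible edges of $M^*$. Lemmas~\ref{lem:lower} and~\ref{lem:upper} give $\Lambda\le B+\sum_{v\notin V(M^\circ)}\ell(v)$. The labels of the irrelevant roots appear on both sides. After cancelling them, we obtain
\[
L\big(|V|-2|M|-i-\delta\mu/2\big)\le B+L\big(|V|-2|M^\circ|-i\big).
\]
Since $B/L\le\delta\mu/4$, this gives $|M|\ge|M^\circ|-3\delta\mu/8$. By Lemma~\ref{lem:contaminated}, $|M|\ge(1-\delta/2)\mu$. The size of $M$ never decreases afterwards.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We stop after the first phase with $\delta\le\eps$. By Lemma~\ref{lem:phase}, $|M|\ge(1-\eps/2)\mu\ge\mu/(1+\eps)$. A phase has $O(\delta^{-2})$ rounds, so there are $O(\eps^{-2})$ rounds in total. Each round makes $q+1$ calls to $\Amat$.

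Apart from these calls, each step consists of a computation within every structure or pair and of messages across single edges. In \textsc{Overtake}, the structure or pair containing a target decides where that target is attached. It then sends the name of the new root across the edge of the bid. Structures and pairs are connected and have $O(1/\eps)$ vertices, so each round needs $O(q)$ calls to $\Aproc$.

\textsc{Contract} joins $j\ge3$ nodes by $j\le\frac32(j-1)$ edges. By induction, a block or atom with $s$ vertices has at most $\frac32(s-1)$ stored edges. A structure is therefore described by $O(1/\eps)$ words.
\end{proof}

\section{Lower bounds}\label{sec:lb}
\subsection{Black-box frameworks}
\begin{definition}\label{def:bb}
A \emph{black-box framework} knows $V$ but not $E$. A \emph{query} is a multigraph $Q$ with a set $S_x\subseteq V$ for each node $x$, such that every vertex lies in at most $\kappa$ of these sets. Every edge $xy$ of $Q$ is tagged with a pair $uv$, where $u\in S_x$ and $v\in S_y$. For a set $F$ of pairs, $Q(F)$ denotes the subgraph formed by the edges whose tag is in $F$. The oracle returns a matching of $Q(E)$, with its tags.

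After each call, the framework is also told all edges of $G$ inside each connected component of the graph formed by the tags returned so far. A query is \emph{connected} if every $S_x$ lies within one such component.

The parameter $\kappa$ and the number $T$ of calls may be arbitrary functions of $\eps$, but do not depend on $|V|$. The framework must work for every sequence of valid answers.
\end{definition}

Step~1 of our framework makes connected queries with $\kappa=2$. The call in Step~4 involves only known edges, so a black-box framework can answer it by itself.

Both proofs use bipartite graphs with sides $\{a_1,\dots,a_n\}$ and $\{b_1,\dots,b_n\}$, together with the following observation.

\begin{lemma}\label{lem:height}
Give $a_i$ and $b_i$ a common real height $h(i)$. Suppose that every edge $a_ib_j$ of a graph satisfies $h(j)\ge h(i)+1$, and that a $\gamma$ fraction of the heights lie in an interval $[\tau,\tau+1)$. Then every matching of the graph has at most $(1-\gamma)n$ edges.
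\end{lemma}
\begin{proof}
The set $\{a_i:h(i)<\tau\}\cup\{b_j:h(j)\ge\tau+1\}$ is a vertex cover of that size.
\end{proof}

\subsection{Maximal matching oracles}
For an integer $m$ and $i\in[m]$, let $\theta_i=(i-\frac12)/m$ and $g_m(i)=\log_2\frac{\theta_i}{1-\theta_i}$. For uniform $i$, the value $g_m(i)$ has mean zero by symmetry. The function $\log_2^2\frac{\theta}{1-\theta}$ is convex on $(0,1)$. The variance of $g_m(i)$ is therefore at most the integral of this function, which is $\pi^2/(3\ln^22)<7$.

The next lemma produces the adversary's answers. The flow in its proof is akin to the matching skeleton of~\cite{GKK12}.

\begin{lemma}\label{lem:template}
For every $r$ there is an $m$ with the following property. For every digraph $F$ on $[r]$, possibly with loops, there is a matching on $[r]\times[m]$ such that:
\begin{enumerate}
\item[(a)] each of its edges joins $(x,i)$ to $(y,j)$ for some arc $(x,y)$ of $F$ and some $i,j$ with $g_m(j)\ge g_m(i)+1$;
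\item[(b)] there is no arc $(x,y)$ and index $i$ for which both $(x,i)$ and $(y,i)$ are unmatched.
\end{enumerate}
\end{lemma}
\begin{proof}
For nonnegative weights $f$ on the arcs, let $o_x$ and $\iota_x$ be the total weight leaving and entering $x$. Maximize
\[
\sum_{(x,y)\in F}f_{xy}-\frac12\sum_x(o_x^2+\iota_x^2)\qquad\text{subject to } o_x+\iota_x\le1\text{ for all }x .
\]
This is a concave quadratic program with rational data, so it has a rational optimum. Fix one for each of the finitely many digraphs $F$, and choose $m$ so that all the numbers $mf_{xy}/2$ are integers. The derivative with respect to $f_{xy}$ is $1-o_x-\iota_y$. Optimality gives two conditions:
\begin{enumerate}
\item[(i)] if $f_{xy}>0$, then $o_x+\iota_y\le1$;
\item[(ii)] if $(x,y)$ is an arc, $o_x+\iota_x<1$, and $o_y+\iota_y<1$, then $o_x+\iota_y\ge1$.
\end{enumerate}

Call the first $mo_x$ elements of $\{x\}\times[m]$ the \emph{tails} of $x$, and the last $m\iota_x$ its \emph{heads}. Split each of these sets into a lower and an upper half. For each arc $(x,y)$, match $mf_{xy}/2$ lower tails of $x$ to lower heads of $y$. Match equally many upper tails of $x$ to upper heads of $y$. This uses all tails and heads.

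Suppose that $(x,i)$ is matched to $(y,j)$. In the lower halves, (i) gives $\theta_j>1-\iota_y\ge o_x>2\theta_i$. In the upper halves, it gives $1-\theta_i>1-o_x\ge\iota_y>2(1-\theta_j)$. Either inequality implies (a).

If $(x,i)$ and $(y,i)$ are both unmatched, then $o_x<\theta_i<1-\iota_x$ and $o_y<\theta_i<1-\iota_y$. For an arc $(x,y)$ this contradicts (ii), which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-max}]
We may assume that the framework makes exactly $T\ge1$ calls. Fix a small $\eta>0$. The adversary constructs $G$ while it answers.

\emph{The adversary's state.}
After $t$ calls, the indices in $[n]$ are partitioned into \emph{cells}. We regard $a_i$ and $b_i$ as lying in the cell of $i$. Some cells are \emph{retired}. The indices of every other cell are identified with the \emph{positions} $\Pi_t=[m_1]\times\dots\times[m_t]$. Position $(i_1,\dots,i_t)$ has height $\sum_s g_{m_s}(i_s)$. The non-retired cells are arranged in linearly ordered \emph{groups} of $s_t$ cells each.

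Every revealed edge $a_ib_j$ lies inside a cell and satisfies $h(j)\ge h(i)+1$. A pair $a_ib_j$ is \emph{undecided} if $i$ and $j$ have the same position in two cells of one group, and the cell of $i$ comes first. All other unrevealed pairs are non-edges. In particular, inspecting a component shows only revealed edges. Initially there is one group of $s_0=n$ cells with one index each.

\emph{Answering call $t$.}
The query $Q$ is connected, so each of its nodes lies in one cell. A non-retired cell contains at most $r=2\kappa|\Pi_{t-1}|$ nodes, which we number by elements of $[r]$. Let $m_t$ be given by Lemma~\ref{lem:template} for this $r$.

Color each pair of cells $C<C'$ in a group by a digraph on $[r]$. It has the arc $(x,y)$ if $Q$ has an edge with an undecided tag between node $x$ of $C$ and node $y$ of $C'$. By Ramsey's theorem, if $s_{t-1}$ is large enough, we can repeatedly extract monochromatic sets of $m_ts_t$ cells until at most an $\eta$ fraction of the group remains. Retire the remaining cells.

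Cut each monochromatic set into $s_t$ runs of $m_t$ consecutive cells. Each run becomes a new cell, whose $i$-th old cell receives last coordinate $i$. These $s_t$ new cells, in their natural order, form a new group. The new undecided pairs are a subset of the old ones.

Within each run, apply Lemma~\ref{lem:template} to the color $F$ of the monochromatic set, using the same matching in all its runs. Here $(x,i)$ stands for node $x$ of the $i$-th old cell. By (a), each edge of this matching is an edge of $Q$ whose tag was undecided and climbs by at least one. Reveal these tags. Old revealed edges keep their height differences. Finally, extend the union of these matchings to a maximal matching among the edges of $Q$ with revealed tags, and return it.

An edge of $Q$ whose tag is still undecided joins $(x,i)$ in one run to $(y,i)$ in a later run, for some arc $(x,y)$ of $F$. By (b), one of its nodes is matched. So the answer is maximal however the undecided pairs are later decided.

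The numbers $m_t$ depend only on $\kappa$ and $t$. We may therefore set $s_T=\lceil1/\eta\rceil$ and choose $s_{T-1},\dots,s_0$ in this order.

\emph{The outcome.}
Let $G_0$ consist of the revealed edges after $T$ calls. Obtain $G$ by adding the undecided pairs between consecutive cells of each group. The added edges form a matching, so $\mu(G)\ge(1-(T+1)\eta)n$. All answers are valid for both $G_0$ and $G$. The framework therefore outputs a matching of $G_0$.

In every cell, retired or not, the height of a uniformly random index has mean zero and variance at most $7T$. By Chebyshev's inequality, at least three quarters of the heights lie in an interval of length $4\sqrt{7T}$. This interval is covered by at most $12\sqrt T$ half-open unit intervals. Applying Lemma~\ref{lem:height} to each cell gives $\mu(G_0)\le(1-\frac1{16\sqrt T})n$. Since $\eta$ is arbitrary, we must have $(1+\eps)(1-\frac1{16\sqrt T})\ge1$. Hence $T\ge\eps^{-2}/256$.
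\end{proof}

\subsection{Approximate oracles and randomized frameworks}
We first treat $c=6$. We may again assume that there are exactly $T\ge1$ calls. In this subsection $T$ and $\kappa$ are fixed, $n\to\infty$, and hidden constants may depend on $T$ and $\kappa$.

\paragraph{The hard distribution.}
Let $m_{T+1}=2$, and let $m_t=\prod_{s>t}m_s$ for $t\le T$. Let $n=w_0\prod_tm_t$. Assign to the indices in $[n]$ the \emph{addresses}
\[(z_1,\dots,z_{T+1},w)\in[m_1]\times\dots\times[m_{T+1}]\times[w_0]\]
by a uniformly random bijection.

For $t\le T$, let $E_t$ contain $a_ib_j$ if the addresses of $i$ and $j$ differ only in $z_t$, and $z_t(i)\le m_t/2<z_t(j)$. Let $E_{T+1}$ contain $a_ib_j$ if the addresses differ exactly in $z_{T+1}$. The graph $G$ has edge set $E=\bigcup_tE_t$. Its components have size $O(1)$, and $E_{T+1}$ is a perfect matching. Apply Lemma~\ref{lem:height} with $h(i)=|\{t\le T:z_t(i)>m_t/2\}|$ to get
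\begin{equation}\label{eq:cube}
\mu(E_{\le T})\le\Big(1-2^{-T}\tbinom{T}{\lfloor T/2\rfloor}\Big)n\le\Big(1-\frac1{2\sqrt T}\Big)n .
\end{equation}

A \emph{$t$-cell} is a maximal set of indices with a common suffix $(z_{t+1},\dots,z_{T+1},w)$. Let $\cF_t$ consist of the partition into $t$-cells and the coordinates $z_1,\dots,z_t$ of every index. It determines $\cF_{t-1}$ and $E_{\le t}$. Given $\cF_t$, the suffixes are assigned to the $t$-cells by a uniformly random bijection. Put $\sigma_t=n^{1-3^{-t}}$.

\begin{lemma}\label{lem:dominate}
Let $t\le T$, let $Q$ be a query determined by $\cF_{t-1}$, and write $f(F)=\mu(Q(F))$. Then
\[
\Pr\big[f(E_{>t})>4f(E_t)+\sigma_t/6\big]\le4e^{-\Omega(\sigma_t^2/n)} .
\]
\end{lemma}
\begin{proof}
Condition on $\cF_{t-1}$. For a partition $\mathcal P$ of the set of $(t-1)$-cells, define a set $\Gamma(\mathcal P)$ of pairs. It contains $a_ib_j$ if $i$ and $j$ agree on $z_1,\dots,z_{t-1}$ and lie in different cells of the same class.

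Let $\mathcal R$ group the cells whose suffixes differ only in $z_t$. Let $\mathcal C$ group the cells that agree on $z_t$ and $w$. By the choice of $m_t$, each of $\mathcal R$ and $\mathcal C$ is a uniformly random partition into classes of size $m_t$.

We have $E_{>t}\subseteq\Gamma(\mathcal C)$. Given $\mathcal R$, each pair of $\Gamma(\mathcal R)$ belongs to $E_t$ with probability at least $1/4$. Applying this to the edges of a maximum matching of $Q(\Gamma(\mathcal R))$ gives
\[
\bbE f(E_{>t})\le\bbE f(\Gamma(\mathcal C))=\bbE f(\Gamma(\mathcal R))\le4\,\bbE f(E_t).
\]
Exchanging the suffixes of two cells changes only edges incident to $O(1)$ vertices. These vertices lie in $O(1)$ nodes of $Q$. So $f(E_t)$ and $f(E_{>t})$ change by $O(1)$, and Lemma~\ref{lem:conc} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-apx}]
Fix the random bits of the framework. Among several maximum matchings, we always choose the lexicographically first.

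\emph{The oracle.}
Call $t$ is \emph{small} if $f(E)\le\sigma_t$. It \emph{fails} if it is not small and $f(E_{\le t})<f(E)/6$. On a small or failing call, the oracle returns a maximum matching of $Q(E)$. Otherwise it returns a maximum matching of $Q(E_{\le t})$. Every answer is $6$-approximate. Since $f(E)\le f(E_{\le t})+f(E_{>t})$, a failing call satisfies $f(E_{>t})>4f(E_t)+\sigma_t/6$.

\emph{Failures are unlikely.}
The \emph{record} of the first $t$ calls says which of them were small. For each small call, it also lists all edges in the components of $G$ that contain a tag of the answer. There are $e^{O(\sigma_t\log n)}$ possible records.

If none of these calls fails, the record and $\cF_t$ determine everything the framework has seen. This is clear for the answers. A component of returned tags either lies in a recorded component of $G$ or lies in one $t$-cell. In the latter case, all edges of $G$ inside it belong to $E_{\le t}$.

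Each possible record of the first $t-1$ calls thus defines a query that is a function of $\cF_{t-1}$; if the record is inconsistent, take the empty query. We have $\sigma_{t-1}\log n=o(\sigma_t^2/n)$. By Lemma~\ref{lem:dominate} and a union bound over records, the probability that call $t$ is the first to fail is $o(1)$.

\emph{The output.}
Likewise, each record of all $T$ calls defines an output that is a function of $\cF_T$. We may assume that it consists of disjoint pairs. Given $\cF_T$, each pair lies in $E_{T+1}$ with probability $O(1/n)$. By Lemma~\ref{lem:conc}, more than $\sigma_{T+1}$ output pairs lie in $E_{T+1}$ with probability at most $2e^{-\Omega(\sigma_{T+1}^2/n)}$.

Take a union bound over records and apply \eqref{eq:cube}. With probability $1-o(1)$, the output contains at most $(1-\frac1{2\sqrt T}+o(1))n$ edges of $G$, while $\mu(G)=n$. This holds for every choice of the random bits. Hence $T\ge\eps^{-2}/4$, which proves the theorem for $c\ge6$.

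\emph{Smaller $c$.}
For $1<c<6$, answer each query $Q$ by running the framework of Theorem~\ref{thm:main} on $Q(E)$, with a $6$-approximate oracle and accuracy $\min\{c-1,1\}$. The number of calls this takes depends only on $c$. Each call in Step~1 is itself a query about $G$, with $\kappa$ replaced by $2\kappa$. So the bound for $c=6$ implies $T=\Omega(\eps^{-2})$.
\end{proof}

\begin{remark}
The proof for $c=6$ is unchanged if queries carry positive integer weights bounded by a function of $\eps$, and the oracle returns a $6$-approximate maximum weight matching. One only lets $f$ denote the maximum weight. So weighted oracles, as used in~\cite{Ter26,Che26}, do not avoid the barrier.
\end{remark}

\appendix
\section{Implementation in MPC, CONGEST, and streaming}\label{sec:impl}
Let $G$ have $n$ vertices and $m$ edges. We may assume $1/n\le\eps\le1/2$, since $\eps=1/n$ already forces a maximum matching. Every graph passed to $\Amat$ has at most $2n$ nodes and $2m$ edges.

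\begin{corollary}
Consider MPC with $n^{\Omega(1)}$ words per machine, and suppose that $\Theta(1/\eps)$ words fit on one machine. If a constant-approximate matching can be computed in $T(n,m)$ rounds, then a $(1+\eps)$-approximate matching can be computed in $O(T(2n,2m)\cdot\eps^{-2}\log(1/\eps))$ rounds.
\end{corollary}
\begin{proof}
Every vertex knows the name of its structure or pair. Sorting by these names and delivering the states of vertices to their edges both take $O(1)$ rounds~\cite{GSZ11}. This implements $\Aproc$.
\end{proof}

\begin{corollary}
In CONGEST, a $(1+\eps)$-approximate matching can be computed with high probability in $O(\eps^{-3}\log n)$ rounds.
\end{corollary}
\begin{proof}
A structure or pair is connected and has $O(1/\eps)$ vertices, stored edges, and incident bids. Gathering it at one vertex and broadcasting the result takes $O(1/\eps)$ rounds.

For $\Amat$, run Luby's algorithm~\cite{Lub86} on the line graph, keeping parallel edges. In each iteration the remaining edges draw random priorities, and the local minima join the matching. With high probability, $O(\log n)$ iterations give a maximal matching. An iteration only requires every node to find the smallest priority on its edges and to announce whether it is matched. Every vertex lies in at most two nodes, and a collision through a pair is relayed by that pair. So an iteration takes $O(1/\eps)$ rounds. The framework makes $O(\eps^{-2})$ calls to this maximal matching oracle.
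\end{proof}

\begin{corollary}
There is a deterministic streaming algorithm that computes a $(1+\eps)$-approximate matching of a general graph with $O(\eps^{-2})$ passes and $O(n)$ words of space.
\end{corollary}
\begin{proof}
The labels, prices, and stored edges occupy $O(n)$ words in total. In Step~1, one greedy pass extends $N$ to a maximal matching of $H$. All other steps use only stored edges and bids.
\end{proof}

\end{document}
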